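\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{assumption}[1][Assumption]{\medskip\noindent\textbf{#1.} }{\medskip}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\bX}{\overline{X}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp Error Bounds for the Constrained Langevin Approximation in Arbitrary Dimension}
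\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study density-dependent Markov chains on the positive orthant (such as reaction networks in a volume $N$) and the obliquely reflected diffusion by which Leite and Williams proposed to approximate them. Campos and Williams bounded the error of this approximation in dimension one and left higher dimensions open. We treat every dimension. First, we show that the semigroup of the chain propagates three discrete derivatives, up to the boundary and uniformly in $N$. It follows that the weak error has order $N^{-2}$, except for initial data in a boundary layer, where we compute a bias of order $N^{-1}$ and remove it by a time change. Under a stability condition, the error bound holds uniformly in time and for the stationary laws. Next, we prove that the pathwise error has the exact order $N^{-1}\log N$. Finally, we show that the Lipschitz Skorokhod map required by the one-dimensional method does not exist in any higher dimension.
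\end{abstract}

\section{Introduction}

We estimate the error made when the jump process
\begin{equation}
X_t=x+h\sum_{k=1}^m v_k\,\Pi_k\Big(\frac1h\int_0^t\lambda_k^h(X_s)\,ds\Big) \label{I1}
\end{equation}
is replaced by the reflected diffusion
\begin{equation}
Z_t=x+\sum_{k=1}^m v_k\int_0^t\Big(\mu_k(Z_s)\,ds+\sqrt{h\mu_k(Z_s)}\,dW_s^k\Big)+\int_0^t\frac{b(Z_s)}{|b(Z_s)|}\,dL_s . \label{I2}
\end{equation}
Both processes live in the orthant $D=[0,\infty)^d$. Here,
\begin{itemize}
\item $h=1/N$ is the inverse of the size of the system, and $v_1,\dots,v_m\in\mathbb{Z}^d\setminus\{0\}$ are the jump directions,
\item the $\Pi_k$ are independent unit Poisson processes and the $W^k$ are independent Brownian motions,
\item the rates $\lambda_k^h$ converge to functions $\lambda_k$ as $h\to0$, and $b=\sum_kv_k\lambda_k$,
\item $\mu_k$ is either the \emph{limit rate} $\lambda_k$ or the \emph{exact rate} $(\lambda_k^h)^+$, and
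\item $L$ is continuous, nondecreasing, and grows only when $Z\in\partial D$.
\end{itemize}

Without its last term, (\ref{I2}) is the chemical Langevin equation \cite{Kurtz,Gillespie}, which in general ceases to make sense when a coordinate reaches zero. The reflection along the drift is due to Leite and Williams \cite{LW} (see also \cite{AHLW}), who named (\ref{I2}) the \emph{constrained Langevin approximation}, or CLA. They obtained it as a limit of jump diffusions, which does not tell how close it is to (\ref{I1}). Campos and Williams \cite{CW} proved a pathwise bound of order $N^{-1}\log N$ for $d=1$. Their method needs a Lipschitz Skorokhod map, and they state the existence of such a map for $d\geq2$ as an open problem. We know of no error bound for (\ref{I2}) when $d\geq2$.

Our first result (Theorem \ref{Weak}) concerns the marginal laws. Suppose that the drift points strictly inward on $\partial D$, as it does in \cite{LW}. Then, with the exact rates and for some $\theta>0$,
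\begin{equation}
\big|\E f(Z_t)-\E f(X_t)\big|\leq C\|f\|_{3,\infty}\Big(\frac1{N^2}+\frac1N\sum_{i=1}^de^{-\theta Nx_i}\Big),\qquad t\leq T. \label{I3}
\end{equation}
Both powers of $N$ are optimal. Theorem \ref{Bias} identifies the term of order $1/N$ for a general direction of reflection. For the direction chosen in (\ref{I2}) this term is a shift in time, and it disappears when $Z$ is read on a corrected clock. For the networks of \cite{LW} with a globally attracting, linearly stable equilibrium, (\ref{I3}) holds for all $t\geq0$ with a single constant, and the stationary laws differ by $O(N^{-2})$ (Theorem \ref{Long}).

Our second result (Theorem \ref{Strong}) is the pathwise bound in all dimensions. For a suitable coupling,
\begin{equation}
\PP\Big(\sup_{t\leq T}|X_t-Z_t|>C\,\frac{\log N+y}{N}\Big)\leq Ce^{-cy},\qquad 0\leq y\leq N, \label{I4}
\end{equation}
and no coupling has a smaller order of error. This cannot be proved through a Lipschitz Skorokhod map: Proposition \ref{Skor} shows that there is none, for any network of \cite{LW} with $d\geq2$.

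Let us explain where (\ref{I3}) comes from. The semigroup of $Z$ solves an oblique derivative problem with vanishing diffusion in a domain with corners, so its derivatives are hard to control. We never use them. The function $u_t(x)=\E_xf(X_t)$ satisfies no boundary condition, because the rates of forbidden jumps vanish. For this reason, after localization, its finite differences are bounded uniformly in $h$. If $U_t$ is a smooth interpolation of $u_t$, It\^o's formula gives
\[
\E f(Z_t)-\E f(X_t)=\E\int_0^t\frac{b}{|b|}\cdot\nabla U_{t-s}(Z_s)\,dL_s+O(h^2).
\]
It remains to estimate $L$. A Lyapunov function concentrated near $\partial D$ shows that $L_T/h$ has an exponential tail. The same fact replaces the Skorokhod map in the proof of (\ref{I4}).

Several of the tools are known. Propagating regularity along the semigroup of a jump process with state-dependent intensity, and then comparing generators with no regularity asked of the second semigroup, is the technique of Bally, Goreac and Rabiet \cite{BGR}. Their constants involve the logarithmic derivatives of the intensity, so their estimates do not apply here. Anderson and Koyama \cite{AK} bound finite differences of the semigroup of (\ref{I1}) in their analysis of tau-leaping, and the first part of Theorem \ref{Reg} is a version of that estimate on the orthant. The use of an interpolated lattice function in a generator comparison is due to Braverman \cite{Braverman}. The coupling in (\ref{I4}) is that of Kurtz \cite{Kurtz}, based on \cite{KMT}, and the lower bound adapts B\'artfai's argument \cite{Bartfai}.

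Other treatments of the boundary have been proposed. One may modify the noise \cite{WW}, allow complex values \cite{SSG}, or let the process jump when it is on $\partial D$ \cite{Angius}. For such jump diffusions on bounded domains, Bibbona and Sirovich \cite{BS} prove the rate $N^{-1}\log N$. The accuracy of the moments of the chemical Langevin equation is studied by formal expansion in \cite{GTS}. For long times, bounds on the Gaussian approximation are given in \cite{Prodhomme} and \cite{GDV}; the latter paper points out that the stationary behavior of the Langevin approximation has remained mostly unstudied. Our arguments cover a whole class of continuous approximations. In particular, they provide every reaction network with a nonnegative diffusion whose weak error is $O(N^{-2})$ up to the boundary.

The plan is the following. Section \ref{SecNot} contains the assumptions and the estimate of $L$. Section \ref{SecReg} deals with the semigroup of the chain. The weak error is studied in Section \ref{SecWeak}, and the pathwise error and the Skorokhod map in Section \ref{SecStrong}. The remaining proofs are collected in Section \ref{SecProofs}.

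\section{Notations}\label{SecNot}

\begin{itemize}
\item $D_h=D\cap h\mathbb{Z}^d$ and $B_R=\{x\in D:|x|\leq R\}$. The canonical basis is $(e_i)$, the coordinates of $v_k$ are $v_k^i$, and $\theta=1/\max_{k,i}|v_k^i|$.
\item A $C^3$ function on $D$ is the restriction of a $C^3$ function on $\R^d$. We put $\|f\|_{3,\infty}=\sum_{|\alpha|\leq3}\sup_D|\partial^\alpha f|$, where $\alpha\in\mathbb{N}^d$, and write $f\in C_b^3(D)$ when this norm is finite.
\item For $g:D_h\to\R$, we put $\osc g=\sup g-\inf g$ and
\[
\Delta_ig(x)=\frac{g(x+he_i)-g(x)}h,\qquad \nabla_kg(x)=\frac{g(x+hv_k)-g(x)}h .
\]
With $\Delta^\alpha=\Delta_1^{\alpha_1}\cdots\Delta_d^{\alpha_d}$, we use the seminorm
\[
[g]=\max_{1\leq|\alpha|\leq3}\ \sup_{D_h}|\Delta^\alpha g| .
\]
\item $\E_0$ and $\PP_0$ denote conditioning on the initial $\sigma$-field $\mathcal{F}_0$.
\item A process which explodes is sent to a cemetery point. Functions vanish at this point, and its distance to any point is infinite.
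\item $C$ and $c$ are positive constants which may change from line to line. They do not depend on $h$, on the test function or on the initial point in the stated range. All estimates are claimed for $h$ small enough, with a threshold that is uniform in the same sense.
\end{itemize}

\subsection{The Jump Process}

The following assumption is in force throughout.

\begin{assumption}[Assumption $H_0$]
The functions $\lambda_k^h,\lambda_k$ are $C^3$ on $D$. On every $B_R$, the $C^3$ norm of $\lambda_k^h$ is bounded uniformly in $h$, and $|\lambda_k^h-\lambda_k|\leq C_Rh$. On $D_h$ we have $\lambda_k^h\geq0$, and $\lambda_k^h(x)=0$ if $x+hv_k\notin D$. If $v_k^i<0$, then $\lambda_k^h$ vanishes on the face $\{x_i=0\}$.
\end{assumption}

The main example is mass-action kinetics. A reaction with reactant vector $\nu_k\in\mathbb{N}^d$, product vector $\nu_k'\in\mathbb{N}^d$ and constant $\kappa_k>0$ has
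\[
v_k=\nu_k'-\nu_k,\qquad\lambda_k^h(x)=\kappa_k\prod_{i=1}^d\prod_{0\leq j<\nu_k^i}(x_i-jh),\qquad\lambda_k(x)=\kappa_kx^{\nu_k}.
\]
The exact rates and the limit rates coincide when no reactant is repeated.

Letting $h\to0$ in $H_0$, we see that $\lambda_k\geq0$, and that $\lambda_k(x)\leq C_Rx_i$ on $B_R$ if $v_k^i<0$. Hence
\begin{equation}
\rho_i(x)-C_Rx_i\leq b_i(x)\leq\rho_i(x)\ \text{ on }B_R,\qquad\text{where }\rho_i=\sum_k|v_k^i|\lambda_k. \label{N1}
\end{equation}
In particular, the flow $\varphi_t$ of $\dot x=b(x)$ preserves $D$. We put
\[
D(R,T)=\{x\in D:\varphi_t(x)\text{ exists and lies in }B_R\text{ for all }t\leq T\}.
\]
Some statements need more.

\begin{assumption}[Assumption $H_1$]
For every $i$, we have $b_i>0$ on the face $\{x_i=0\}$ of $D$.
\end{assumption}

\begin{assumption}[Assumption $H_2$]
The kinetics is mass-action. For every species $S_i$, the reactions $\emptyset\to S_i$ and $S_i\to\emptyset$ are present. There is $w\in(0,\infty)^d$ such that $w\cdot v_k\leq0$ whenever $\nu_k\neq0$.
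\end{assumption}

\begin{assumption}[Assumption $H_3$]
There is an equilibrium $x^*$ such that $\varphi_t(x)\to x^*$ for all $x\in D$, and the eigenvalues of $\nabla b(x^*)$ have negative real parts.
\end{assumption}

Assumption $H_2$ is the setting of \cite{LW}, and it implies $H_1$. Under $H_2$, let $c_0=\sum_{\nu_k=0}\kappa_k\,w\cdot v_k$, let $c_1$ be the smallest constant of the reactions $S_i\to\emptyset$, and let $r_*=2c_0/c_1$. Then $w\cdot b(x)\leq c_0-c_1w\cdot x$. So the compact sets
\[
K_r=\{x\in D:w\cdot x\leq r\},\qquad r\geq r_*,
\]
are preserved by the flow.

\subsection{The Langevin Approximations}

\begin{definition}\label{Def}
A \emph{Langevin approximation} is a continuous adapted $D$-valued process such that, up to explosion,
\[
Z_t=Z_0+\sum_kv_k\int_0^t\Big(\mu_k(Z_s)\,ds+\sqrt h\,\sigma_k(Z_s)\,dW_s^k\Big)+\int_0^t\gamma_s\,dL_s .
\]
Here $W$ is an $m$-dimensional Brownian motion of the filtration, $L$ is continuous, adapted and nondecreasing with $L_0=0$, and $\gamma$ is progressive with $|\gamma_s|=1$. The Borel functions $\mu_k,\sigma_k\geq0$ may depend on $h$. For every $R$, we require a constant $C_R$, independent of $h$, such that
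\begin{gather}
|\mu_k-\lambda_k|\leq C_Rh\quad\text{on }B_R, \label{L1}\\
0\leq\mu_k(x)-\sigma_k^2(x)\leq h+\mu_k(x)\sum_{i:\,v_k^i\neq0}1_{\{x_i<h\}}\quad\text{on }D, \label{L2}
\end{gather}
and, for $dL$-almost every $s$ such that $Z_s\in B_R$,
\begin{equation}
\gamma_s^i\geq-C_RZ_s^i\ \text{ for all }i,\qquad\sum_{i:\,Z_s^i=0}\gamma_s^i\geq1/C_R. \label{L3}
\end{equation}
\end{definition}

The second condition in (\ref{L3}) forces $L$ to grow only on $\partial D$. Our results apply to every such process, so uniqueness plays no role.

\begin{example}\label{Ex}\rm
\textbf{1.} Under $H_1$, a \emph{CLA} is a weak solution of (\ref{I2}). Condition (\ref{L3}) follows from (\ref{N1}). Under $H_2$, existence and uniqueness are obtained in \cite{LW} from \cite{DI}. There the noise is written with the square root of $\sum_k\mu_kv_kv_k^{T}$, which gives the same law. This square root is locally Lipschitz for the exact rates as well as for the limit rates, since the inflows make the matrix uniformly positive definite.

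\textbf{2.} Normal reflection, with $\sigma_k^2=\mu_k$, satisfies (\ref{L3}) under $H_0$ alone.

\textbf{3.} The \emph{damped equation} has $L=0$, the exact rates, and
\[
\sigma_k(x)=\sqrt{\mu_k(x)}\,\Big(1\wedge\frac{\mu_k(x)}h\Big)\prod_{i:\,v_k^i\neq0}\Big(1\wedge\frac{x_i}h\Big).
\]
Extend the coefficients to $\R^d$ by composing with $x\mapsto x^+$. They are locally Lipschitz, so there is a unique strong solution up to explosion. On $\{x_i\leq0\}$ the $i$-th coordinate has no noise and a nonnegative drift, so the solution stays in $D$. Only $H_0$ is needed.
\end{example}

From now on $R,T>0$ are given, and we put
\[
\tau=T\wedge\inf\{t:|Z_t|\geq R+1\},\qquad\varepsilon_h=h^2+\max_k\sup_{B_{R+1}}|\mu_k-\lambda_k^h| .
\]
We always have $\varepsilon_h\leq Ch$. For the exact rates we have $\varepsilon_h\leq Ch^2$. Indeed, the multilinear interpolation of $\lambda_k^h$ from $D_h$ is nonnegative, and it is within $Ch^2$ of $\lambda_k^h$ on $B_{R+1}$.

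\subsection{Preliminary Estimates}

To measure the influence of the boundary, we introduce
\[
\psi_i(x)=e^{-\theta x_i/h},\qquad V=\frac h\theta\sum_i\psi_i,\qquad\Lambda_t=L_t+\sum_i\int_0^t(\rho_i\psi_i)(Z_s)\,ds .
\]
Since $\lambda_k\leq\rho_i$ when $v_k^i\neq0$, conditions (\ref{L1}) and (\ref{L2}) give
\begin{equation}
\int_0^\tau(\mu_k-\sigma_k^2)(Z_s)\,ds\leq C(h+\Lambda_\tau). \label{N2}
\end{equation}

\begin{lemma}\label{Boundary}
Let $Z$ be a Langevin approximation. On $\{Z_0\in B_R\}$,
\begin{equation}
\E_0\exp(c\Lambda_\tau/h)\leq2. \label{B1}
\end{equation}
If $H_1$ holds, then for every stopping time $S\leq\tau$ and every $t\leq T$,
\begin{align}
\E[\Lambda_\tau-\Lambda_S\mid\mathcal{F}_S]&\leq CV(Z_S)+Ce^{-c/h}, \label{B2}\\
\E_0\big[V(Z_t)1_{\{t\leq\tau\}}\big]&\leq e^{-ct/h}V(Z_0)+Ce^{-c/h}. \label{B3}
\end{align}
\end{lemma}

\begin{lemma}\label{LLN}
Let $0<\delta\leq1$, and let $Y$ be either $X$ or a Langevin approximation. On $\{Y_0\in D(R,T)\}$,
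\[
\PP_0\Big(\sup_{t\leq T}|Y_t-\varphi_t(Y_0)|\geq\delta\Big)\leq C_\delta e^{-c_\delta/h}.
\]
In particular, $\PP_0(\tau<T)\leq Ce^{-c/h}$ on $\{Z_0\in D(R,T)\}$.
\end{lemma}

Both lemmas are proved in Section \ref{ProofNot}.

\section{Finite Differences of the Semigroup}\label{SecReg}

Fix a smooth $\chi:D\to[0,1]$, equal to $1$ on $B_{R+2}$ and to $0$ outside $B_{R+3}$. Put $\bl_k^h=\lambda_k^h$ if this function is constant, and $\bl_k^h=\chi\lambda_k^h$ otherwise. Let $\bX$ be the chain on $D_h$ with the bounded generator $\bL=\sum_k\bl_k^h\nabla_k$, and let $\bP_t$ be its semigroup. The chains $X$ and $\bX$ can be made to agree until they leave $B_{R+2}$. Hence Lemma \ref{LLN} applies to $\bX$, and
\begin{equation}
|\E_xg(X_t)-\bP_tg(x)|\leq Ce^{-c/h}\|g\|_\infty,\qquad x\in D_h\cap D(R,T),\ t\leq T. \label{R0}
\end{equation}

\begin{theorem}\label{Reg}
\textbf{A.} For every bounded $g:D_h\to\R$ and $t\geq0$, we have $[\bP_tg]\leq e^{Ct}[g]$.

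\textbf{B.} Assume $H_2$ and $H_3$. Let $r\geq r_*$ with $K_r\subset B_R$, and let $\eta>0$. There are $T_0\geq1$ and $h_0>0$ such that, for all $h\leq h_0$ and all bounded $g$,
\[
\max_{1\leq|\alpha|\leq3}\ \sup_{K_r\cap D_h}|\Delta^\alpha\bP_{T_0}g|\leq\eta\,[g].
\]
\end{theorem}

\begin{proof}
\textbf{A.} Let $u_t=\bP_tg$, extended by zero to $h\mathbb{Z}^d$. For $1\leq|\alpha|\leq3$ and $x\in D_h$, the discrete Leibniz rule gives $\partial_t\Delta^\alpha u_t=\bL\Delta^\alpha u_t+G_t^\alpha$, where
\begin{equation}
G_t^\alpha(x)=\sum_k\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\Delta^\beta\bl_k^h(x)\;\nabla_k\Delta^{\alpha-\beta}u_t(x+h\beta). \label{R1}
\end{equation}
Suppose that $x+h\beta+hv_k\notin D$. Then $x+h\beta'+hv_k\notin D$ for all $0\leq\beta'\leq\beta$. So $\bl_k^h$ vanishes at all the points $x+h\beta'$, and $\Delta^\beta\bl_k^h(x)=0$. Thus the values of $u_t$ outside $D$ do not contribute.

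In the remaining terms, both $y=x+h\beta$ and $y+hv_k$ belong to $D_h$. We join them by a lattice path which is monotone in each coordinate, and therefore stays in $D_h$. For every function $F$, this gives
\begin{equation}
\nabla_kF(y)=\sum_i\operatorname{sign}(v_k^i)\sum_{j=1}^{|v_k^i|}\Delta_iF(y_{ij}),\qquad y_{ij}\in D_h,\quad|y_{ij}-x|\leq Ch. \label{R2}
\end{equation}
So (\ref{R1}) involves only differences of $u_t$ of order between $1$ and $|\alpha|$, and $\|G_t^\alpha\|_\infty\leq C[u_t]$. We conclude by applying Gronwall's lemma to
\begin{equation}
\Delta^\alpha u_t=\bP_t\Delta^\alpha g+\int_0^t\bP_{t-s}G_s^\alpha\,ds. \label{R3}
\end{equation}

\textbf{B.} The obstacle to decay is the presence of shifted arguments in (\ref{R1}). We first use the inflows to show that the shifts are negligible.

\textbf{Step 1.} We claim that, for bounded $F$ and $t\geq h^{1/3}$,
\begin{equation}
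\sup_{x\in D_h}|\bP_tF(x+he_i)-\bP_tF(x)|\leq Ch^{1/3}\|F\|_\infty. \label{R4}
\end{equation}
Run two copies of $\bX$ from $x$ and $x+he_i$. The reaction $\emptyset\to S_i$, which has a constant rate $\kappa/h$, fires independently in the two copies. Every other reaction fires simultaneously at the minimum of its two rates, and in one copy alone at the remaining rate. Call an event of the latter kind a failure.

Until the copies meet or a failure occurs, their difference is $hn_se_i$. Here $n_s$ is a symmetric simple random walk with total jump rate $2\kappa/h$, started at $1$ and stopped at $0$. Failures occur at rate at most $Cn_s$, since the $\bl_k^h$ are uniformly Lipschitz. We have $\E n_s=1$ and $\PP(n_s>0)\leq C\sqrt{h/s}$. So the copies meet by time $s$ with probability at least $1-Cs-C\sqrt{h/s}$, and then we keep them together. The choice $s=h^{1/3}$ proves (\ref{R4}).

\textbf{Step 2.} Fix $T\geq1$ and put $\mathbf{u}_t=(\Delta^\alpha u_t)_{1\leq|\alpha|\leq3}$. We use the maximum norm for such vectors. By (\ref{R3}), (\ref{R4}) and part A,
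\[
|\mathbf{u}_t(x+he_i)-\mathbf{u}_t(x)|\leq C_Th^{1/3}[g],\qquad h^{1/3}\leq t\leq T.
\]
Let $\overline b=\lim_{h\to0}\sum_kv_k\bl_k^h$, and define a bounded Lipschitz matrix field $M$ by
\[
(M(x)\mathbf{y})_\alpha=\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\sum_i\partial^\beta\overline b_i(x)\,y_{\alpha-\beta+e_i}.
\]
In (\ref{R1}) and (\ref{R2}), replace every $y_{ij}$ by $x$, and replace $\Delta^\beta\bl_k^h$ by its limit, from which it differs by $O(h)$. We obtain
\[
\partial_t\mathbf{u}_t=\bL\mathbf{u}_t+M\mathbf{u}_t+\mathbf{e}_t,\qquad\int_0^T\|\mathbf{e}_t\|_\infty dt\leq C_Th^{1/3}[g].
\]
Let $\Psi$ solve $\dot\Psi_s=\Psi_sM(\bX_s)$ with $\Psi_0=\mathrm{Id}$. Dynkin's formula for $\Psi_s\mathbf{u}_{T-s}(\bX_s)$ gives
\[
\big|\mathbf{u}_T(x)-\E_x[\Psi_T\mathbf{u}_0(\bX_T)]\big|\leq C_Th^{1/3}[g].
\]
Let $\Psi^0_s(x)$ solve the same linear equation with $\varphi_s(x)$ in place of $\bX_s$. Since $K_r\subset D(R,T)$, Lemma \ref{LLN} yields
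\begin{equation}
|\mathbf{u}_T(x)|\leq\big(\|\Psi_T^0(x)\|+o(1)\big)[g]\qquad(h\to0), \label{R5}
\end{equation}
uniformly in $x\in K_r\cap D_h$ and in $g$.

\textbf{Step 3.} For smooth $F$, put $JF=(\partial^\alpha F)_{1\leq|\alpha|\leq3}$. Differentiating the identity $\partial_t(F\circ\varphi_t)=b\cdot\nabla(F\circ\varphi_t)$ shows that $\mathbf{j}_t=J(F\circ\varphi_t)$ solves $\partial_t\mathbf{j}=b\cdot\nabla\mathbf{j}+M\mathbf{j}$ on $K_r$. Therefore
\[
J(F\circ\varphi_T)(x)=\Psi_T^0(x)\,(JF)(\varphi_T(x)).
\]
Since $F$ is arbitrary, the chain rule shows that the entries of $\Psi_T^0(x)$ are fixed polynomials, without constant term, in the $\partial^\beta\varphi_T(x)$ with $1\leq|\beta|\leq3$.

By $H_3$ and compactness, $\varphi_t\to x^*$ uniformly on $K_r$. So the propagator of the linearized equation between times $s\leq t$ has norm at most $Ce^{-c(t-s)}$, uniformly on $K_r$. By variation of constants, the derivatives of $\varphi_T$ of orders one, two and three tend to zero uniformly on $K_r$ as $T\to\infty$. Choose $T_0$ with $\sup_{K_r}\|\Psi^0_{T_0}\|\leq\eta/2$, and then choose $h_0$ by (\ref{R5}).
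\end{proof}

\section{The Distance Between the Marginal Laws}\label{SecWeak}

\subsection{Comparison of the Generators}

We first extend lattice functions to $D$. Choose a smooth $\omega$ with compact support in $(-1,1)^d$ and $\sum_{n\in\mathbb{Z}^d}\omega(\cdot-n)=1$. For $y\in D_h$, let $p_y$ be the polynomial of degree at most $2$ with $\Delta^\alpha p_y(y)=\Delta^\alpha g(y)$ for all $|\alpha|\leq2$. We put
\[
\cI g(x)=\sum_{y\in D_h}\omega\Big(\frac{x-y}h\Big)p_y(x),\qquad x\in D,
\]
and we consider the operator
\[
\cA F=\sum_k\lambda_k^h\Big((v_k\cdot\nabla)F+\frac h2(v_k\cdot\nabla)^2F\Big).
\]

\begin{lemma}\label{Interp}
The linear map $\cI$ preserves constants, $\cI g=g$ on $D_h$, and
\[
\|\cI g\|_\infty\leq C\|g\|_\infty,\qquad\|\nabla\cI g\|_\infty+\|\nabla^2\cI g\|_\infty\leq C[g].
\]
For $f\in C_b^3(D)$ we have $\|\cI f-f\|_\infty\leq Ch^3\|f\|_{3,\infty}$. Finally,
\begin{equation}
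|\cI\bL g-\cA\cI g|\leq Ch^2[g]\quad\text{on }B_{R+1}. \label{W0}
\end{equation}
\end{lemma}

The proof is in Section \ref{ProofWeak}. The next estimate isolates the contribution of the reflection.

\begin{proposition}\label{Main}
Let $Z$ be a Langevin approximation, let $g:D_h\to\R$ be bounded, and put $U_t=\cI\bP_tg$. For $t\leq T$, on $\{Z_0\in D(R,T)\}$,
\begin{equation}
\Big|\E_0\cI g(Z_t)-U_t(Z_0)-\E_0\int_0^{t\wedge\tau}\gamma_s\cdot\nabla U_{t-s}(Z_s)\,dL_s\Big|\leq C\varepsilon_h\big(\|g\|_\infty+[g]\big). \label{W1}
\end{equation}
\end{proposition}

\begin{proof}
The function $U$ is smooth in $(t,x)$, and $\partial_tU_t=\cI\bL\bP_tg$. By Theorem \ref{Reg}A and Lemma \ref{Interp}, on $[0,T]\times B_{R+1}$,
\begin{equation}
|\nabla U|+|\nabla^2U|\leq C[g],\qquad|\partial_tU-\cA U|\leq Ch^2[g]. \label{W2}
\end{equation}
Apply It\^o's formula to $U_{t-s}(Z_s)$ for $s\leq t\wedge\tau$. The stochastic integral is a martingale, and the $dL$ term is the one in (\ref{W1}). The coefficient of $ds$ is
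\begin{align*}
(\cA-\partial_t)U&+\sum_k(\mu_k-\lambda_k^h)\Big((v_k\cdot\nabla)U+\frac h2(v_k\cdot\nabla)^2U\Big)\\
&-\frac h2\sum_k(\mu_k-\sigma_k^2)(v_k\cdot\nabla)^2U .
\end{align*}
By (\ref{W2}) and (\ref{N2}), the integral of its absolute value is at most $C[g](\varepsilon_h+h\Lambda_\tau)$. By (\ref{B1}), $\E_0\Lambda_\tau\leq Ch$. The terminal value is $\cI g(Z_t)$ unless $\tau<t$, and this event costs at most $Ce^{-c/h}\|g\|_\infty$ by Lemma \ref{LLN}.
\end{proof}

\subsection{Upper Bounds in Finite Time}

For a CLA, we define a corrected clock by
\[
\ell_s=\int_0^s\frac{dL_u}{|b(Z_u)|},\qquad s(t)=\inf\{s:s+\ell_s\geq t\}.
\]
Thus $\ell$ is the time which the flow of $b$ would need to produce the displacement caused by the reflection.

\begin{theorem}\label{Weak}
Let $X$ and a Langevin approximation $Z$ start from $x\in D_h\cap D(R,T)$. Let $f\in C_b^3(D)$ and $t\leq T$.

\textbf{A.} We have $|\E f(Z_t)-\E f(X_t)|\leq Ch\|f\|_{3,\infty}$. For the damped equation, the bound is $Ch^2\|f\|_{3,\infty}$.

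\textbf{B.} Under $H_1$,
\[
|\E f(Z_t)-\E f(X_t)|\leq C\|f\|_{3,\infty}\Big(\varepsilon_h+h\sum_ie^{-\theta x_i/h}\Big).
\]

\textbf{C.} Under $H_1$, if $Z$ is a CLA, then
\[
|\E f(Z_{s(t)})-\E f(X_t)|\leq C\varepsilon_h\|f\|_{3,\infty}.
\]
\end{theorem}

\begin{proof}
Let $g$ be the restriction of $f$ to $D_h$. Then $\|g\|_\infty+[g]\leq\|f\|_{3,\infty}$ and $U_t(x)=\bP_tg(x)$. By (\ref{W1}), (\ref{W2}), (\ref{R0}) and Lemma \ref{Interp},
\[
|\E f(Z_t)-\E f(X_t)|\leq C\|f\|_{3,\infty}(\varepsilon_h+\E L_\tau).
\]
Part A follows from (\ref{B1}), or from $L=0$. Part B follows from (\ref{B2}) with $S=0$.

For part C, the reflection term of $Z$ is $\int b(Z)\,d\ell$. Apply It\^o's formula to $U_{t-s-\ell_s}(Z_s)$ for $s\leq s(t)\wedge\tau$. The $ds$ terms are bounded as in Proposition \ref{Main}. The boundary term is now $(b\cdot\nabla U-\partial_tU)\,d\ell$. Its integrand is at most $Ch[g]$ in absolute value by (\ref{W2}), and $\E\ell_\tau\leq C\E L_\tau\leq Ch$. Since $s(t)\leq T$, the terminal value is $\cI g(Z_{s(t)})$ on $\{\tau=T\}$. We conclude as before.
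\end{proof}

\begin{remark}
The constant in part A involves no lower bound on the rates. So this part covers absorbing faces, conservation laws, and trajectories which remain on the boundary. The constants in parts B and C also depend on the lower bound for $b_i$ on $B_{R+1}\cap\{x_i=0\}$.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{Bias}
Assume $H_1$. Let $Z$ be a Langevin approximation with the exact rates, $\sigma_k^2=\mu_k$, and $\gamma_s=\gamma(Z_s)$ for a fixed continuous field $\gamma$ on $\partial D$. Let $x_1=0$, $x_j>0$ for $j\neq1$, and $\gamma^1(x)>0$. Let $t>0$ be such that $\varphi_t(x)$ exists. Start $X$ and $Z$ from $x^h\in D_h$, where $x^h\to x$ and $x_1^h=nh$ for a fixed $n\in\mathbb{N}$. Put $a=\sum_k(v_k^1)^2\lambda_k(x)$. Then, for $f\in C_b^3(D)$,
\[
\lim_{h\to0}\frac{\E f(Z_t)-\E f(X_t)}h=\frac{a\,e^{-2nb_1(x)/a}}{2b_1(x)\gamma^1(x)}\ \gamma(x)\cdot\nabla(f\circ\varphi_t)(x).
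\]
\end{theorem}

The proof is in Section \ref{ProofWeak}. The matrix $\nabla\varphi_t(x)$ is invertible, so the limit is nonzero for some $f$, whatever the direction of reflection. The limit is a fixed multiple of $\frac d{dt}f(\varphi_t(x))$, for all $f$, if and only if $\gamma(x)$ is parallel to $b(x)$. This property characterizes the direction of Leite and Williams.

The term $h^2$ cannot be improved either.

\begin{example}\rm
Take $\emptyset\rightleftarrows S_1$ with rates $1$ and $z$, and start $X$ and the CLA from $x=2$. Let $f(z)=z^3$ on $[0,4]$. The two generators agree on polynomials of degree two, and they differ by $h^2(1-z)$ on $z^3$. By Lemmas \ref{Boundary} and \ref{LLN}, reflection and localization cause exponentially small errors. Up to such errors, the first two moments of $X_t$ and $Z_t$ coincide, the mean is $1+e^{-t}$, and $\delta(t)=\E f(Z_t)-\E f(X_t)$ solves $\delta'=-3\delta+h^2e^{-t}$ in integral form. Hence
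\[
\delta(t)=\tfrac12h^2(e^{-t}-e^{-3t})+O(e^{-c/h}).
\]
\end{example}

\subsection{Long Times and Stationary Laws}

\begin{theorem}\label{Long}
Assume $H_2$ and $H_3$. Let $Z$ be the CLA with the exact rates, or the solution of the damped equation, and let $r\geq r_*$. For all $x\in K_r\cap D_h$, $f\in C_b^3(D)$ and $t\geq0$,
\[
|\E_xf(Z_t)-\E_xf(X_t)|\leq C\|f\|_{3,\infty}\Big(h^2+he^{-ct}\sum_ie^{-\theta x_i/h}\Big),
\]
with $C$ and $c$ independent of $t$. If $\pi_X$ and $\pi_Z$ are stationary laws of $X$ and $Z$, then
\[
|\pi_Z(f)-\pi_X(f)|\leq Ch^2\|f\|_{3,\infty}.
\]
For the CLA with the limit rates, both bounds hold with $h$ in place of $h^2$.
\end{theorem}

The proof, given in Section \ref{ProofLong}, iterates Proposition \ref{Main}. Theorem \ref{Reg}B makes the errors summable.

\section{The Distance Between the Trajectories}\label{SecStrong}

\begin{theorem}\label{Strong}
\textbf{A.} Let $Z$ be a Langevin approximation started from $x\in D_h\cap D(R,T)$. On an extension of its probability space there is a copy of $X$, started from $x$, such that
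\[
\PP\Big(\sup_{t\leq T}|X_t-Z_t|>Ch(\log N+y)\Big)\leq Ce^{-cy},\qquad0\leq y\leq N.
\]

\textbf{B.} Assume $H_1$. Let the common initial points $x^h\in D_h\cap D(R,T)$ converge to a point $x$ at which some $\lambda_k$ is positive. There is $c>0$ such that, for arbitrary couplings of $X$ and $Z$,
\[
\lim_{N\to\infty}\PP\Big(\sup_{t\leq T}|X_t-Z_t|\geq c\,\frac{\log N}N\Big)=1.
\]
\end{theorem}

The proof is in Section \ref{ProofStrong}. Of the smoothness required in $H_0$, it uses only the Lipschitz bounds.

We now turn to the question of \cite{CW}. Let $\xi:[0,T]\to\R^d$ be continuous, with $\xi(0)\in D$. A continuous path $z$ in $D$ solves the Skorokhod problem for $\xi$ if
\[
z=\xi+\int_0^\cdot\frac{b(z)}{|b(z)|}\,dL
\]
for some continuous nondecreasing $L$ which grows only when $z\in\partial D$.

\begin{proposition}\label{Skor}
Assume $H_2$ and $d\geq2$. There are uniformly bounded, piecewise linear inputs $\xi_n,\xi_n'$, with unique solutions $z_n,z_n'$, such that $\|\xi_n-\xi_n'\|_\infty\to0$ while $z_n'(T)-z_n(T)$ is a fixed nonzero vector. Hence no Skorokhod map for this field is Lipschitz, or even uniformly continuous on bounded sets, for the supremum norm.
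\end{proposition}

\begin{proof}
The construction resembles the usual examples of discontinuity of the It\^o map. Let $\Sigma=\{x_1=0,\ x_j>0\text{ for }j\neq1\}$, and put $\Gamma=b/b_1$ on $\Sigma$. We have $w\cdot b>0$ near the origin and $w\cdot b<0$ far from it. Since $d\geq2$, there are $p,q\in\Sigma$ with $\Gamma(p)\neq\Gamma(q)$. Let $\zeta$ solve
\[
\dot\zeta(s)=\Gamma(q+\zeta(s))-\Gamma(p),\qquad\zeta(0)=0.
\]
Its first coordinate vanishes because $\Gamma^1=1$. For small $s_0>0$ we have $\zeta(s_0)\neq0$, and $[p,q]+\zeta(s)\subset\Sigma$ for all $s\leq s_0$.

Divide $[0,T]$ into $n$ periods of four phases. We define piecewise linear paths $z_n,l,l'$, starting from $p,0,0$, of which only one moves in each phase. First $l$ grows by $s_0/n$. Then $z_n$ goes from $p$ to $q$. Then $l'$ grows by $s_0/n$. Finally $z_n$ returns to $p$. Put
\[
z_n'=z_n+\zeta(l'),\qquad\xi_n=z_n-\Gamma(p)\,l,\qquad\xi_n'=z_n-\Gamma(p)\,l'.
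\]
Then $\int\Gamma(z_n)\,dl=\Gamma(p)l$ and $\int\Gamma(z_n')\,dl'=\zeta(l')+\Gamma(p)l'$. So $z_n$ and $z_n'$ solve the Skorokhod problem for $\xi_n$ and $\xi_n'$. Moreover, $\|\xi_n-\xi_n'\|_\infty\leq|\Gamma(p)|s_0/n$ and $z_n'(T)-z_n(T)=\zeta(s_0)$.

For uniqueness, consider any solution up to the first time at which a coordinate $j\neq1$ vanishes. Its first coordinate solves the one-dimensional Skorokhod problem, which identifies $\int(b_1/|b|)\,dL$ with $l$ (or $l'$). The solution then satisfies an integral equation with the locally Lipschitz coefficient $\Gamma$. So it equals $z_n$ (or $z_n'$) and never reaches another face.
\end{proof}

\section{Proof of the Results}\label{SecProofs}

We use four classical facts.
\begin{itemize}
\item \emph{Energy inequality} \cite[Chapter VI]{DM}. Let $A$ be continuous, adapted and nondecreasing, with $A_0=0$. If $\E[A_\infty-A_S\mid\mathcal{F}_S]\leq a$ for all stopping times $S$, then $\E_0A_\infty^n\leq n!\,a^n$ for all $n$.
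\item \emph{Bernstein's inequality.} If a real martingale started at $0$ has predictable bracket at most $a$ and jumps bounded by $j$, then its absolute value reaches $y$ with probability at most $2\exp(-y^2/(2a+2jy))$.
\item \emph{Knight's theorem} \cite[Chapter V]{RY}. If $M_k$ are continuous local martingales started at $0$, with zero mutual brackets, then $M_k=\beta_k(\langle M_k\rangle)$ for independent Brownian motions $\beta_k$ on an extension of the space.
\item \emph{The Koml\'os--Major--Tusn\'ady coupling} (\cite{KMT}; see \cite[Section 7.5]{EK}). A unit Poisson process $\Pi$ and a Brownian motion $\beta$ can be coupled so that, for all $A\geq1$ and $y\geq0$,
\[
\PP\Big(\sup_{s\leq A}|\Pi(s)-s-\beta(s)|>C\log A+y\Big)\leq Ce^{-cy}.
\]
\end{itemize}

\subsection{Proof of the Results in Section \ref{SecNot}}\label{ProofNot}

\begin{proof}[Proof of Lemma \ref{Boundary}]
We have $\partial_iV=-\psi_i$ and $\partial_i^2V=\theta\psi_i/h$, and the mixed derivatives vanish. Also $\theta(v_k^i)^2\leq|v_k^i|$ and $\sigma_k^2\leq\mu_k$. By (\ref{L1}) and (\ref{N1}), the coefficient of $ds$ in $dV(Z_s)$ at a point $x\in B_{R+1}$ is
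\begin{equation}
\sum_i\psi_i\sum_k\Big(-v_k^i\mu_k+\frac\theta2(v_k^i)^2\sigma_k^2\Big)\leq\sum_i\psi_i\Big(-\frac{\rho_i}2+C(x_i+h)\Big). \label{P1}
\end{equation}
Note that $x_i\psi_i\leq h/\theta$. By (\ref{L3}), the coefficient of $dL_s$ is
\[
-\sum_i\gamma_s^i\psi_i\leq-\sum_{i:\,x_i=0}\gamma_s^i+C\sum_ix_i\psi_i\leq-c
\]
for small $h$. So, before $\tau$ and up to a martingale, $dV(Z_s)\leq-c\,d\Lambda_s+Ch\,ds$. Since $0\leq V\leq Ch$, we get $\E[\Lambda_\tau-\Lambda_S\mid\mathcal{F}_S]\leq Ch$ for every stopping time $S\leq\tau$. The energy inequality gives (\ref{B1}).

Assume $H_1$. By (\ref{N1}) and compactness, there is $\delta>0$ such that $-\rho_i/4+C(x_i+h)\leq-c$ when $x\in B_{R+1}$, $x_i\leq\delta$ and $h$ is small. If $x_i>\delta$, then $\psi_i\leq e^{-\theta\delta/h}$. So (\ref{P1}) gives, before $\tau$ and up to a martingale,
\[
dV(Z_s)\leq-c\,d\Lambda_s-\frac chV(Z_s)\,ds+Ce^{-c/h}ds .
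\]
Integrating between $S$ and $\tau$ gives (\ref{B2}). Multiplying by $e^{cs/h}$ and integrating up to $t\wedge\tau$ gives (\ref{B3}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{LLN}]
Stop at time $T$ or when $|Y_t-\varphi_t(Y_0)|\geq\delta$, whichever comes first. Before this time, $Y$ is in $B_{R+1}$. Up to this time,
\[
Y_t=Y_0+\int_0^tb(Y_s)\,ds+M_t+A_t,
\]
where the martingale $M$ has bracket and jumps bounded by $Ch$, and $|A_t|\leq Ch+L_\tau$ (with $L=0$ if $Y=X$). By Gronwall's lemma, the level $\delta$ can be reached only if $\sup|M|+L_\tau\geq c\delta$. We conclude by Bernstein's inequality and (\ref{B1}).
\end{proof}

\subsection{Proof of Lemma \ref{Interp} and Theorem \ref{Bias}}\label{ProofWeak}

\begin{proof}[Proof of Lemma \ref{Interp}]
If $x\in D$, $y\in h\mathbb{Z}^d$ and $\omega((x-y)/h)\neq0$, then $y\in D_h$. So the weights in $\cI g(x)$ sum to one. Hence $\cI$ reproduces polynomials of degree at most $2$, and $\cI g=g$ on $D_h$. By scaling,
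\begin{equation}
|\nabla^j\cI g(x)|\leq Ch^{-j}\max\{|g(z)|:z\in D_h,\ |z-x|\leq Ch\},\qquad j=0,1,2. \label{P2}
\end{equation}
This bounds $\|\cI g\|_\infty$. Applied to $f$ minus its Taylor polynomial of degree $2$ at $x$, it bounds $\cI f-f$.

Fix $x\in D$ and a nearest point $y\in D_h$. Write $p=p_y$ and $g=p+q$. Below, ``near $x$'' means in $D$ and within a fixed multiple of $h$ from $x$. The third differences of $q$ are bounded by $[g]$, and its differences of order at most $2$ vanish at $y$. Summing three times along lattice paths in $D_h$, we get $|q|\leq Ch^3[g]$ near $x$. Also $|\nabla p|+|\nabla^2p|\leq C[g]$ near $x$. Since $\cI g=p+\cI q$, the bounds on $\nabla\cI g$ and $\nabla^2\cI g$ follow from (\ref{P2}).

Now let $x\in B_{R+1}$. Since $p$ has degree at most $2$, we have $\bL p=\cA p$ at the lattice points near $x$. Thus, at $x$,
\[
\cI\bL g-\cA\cI g=(\cI\cA p-\cA p)+\cI\bL q-\cA\cI q .
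\]
The last two terms are $O(h^2[g])$ by (\ref{P2}). The second derivatives of $\cA p$ are bounded by $C[g]$ near $x$. Subtracting from $\cA p$ its Taylor polynomial of degree $1$, and using (\ref{P2}) again, we see that the first term is $O(h^2[g])$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bias}]
Take $T=t$, and take $R$ so large that $D(R,T)$ contains a neighborhood of $x$ in $D$. Let $U_s=\cI\bP_sf$. By (\ref{W1}), (\ref{R0}) and Lemma \ref{Interp},
\begin{equation}
\E f(Z_t)-\E f(X_t)=\E\int_0^\tau\gamma(Z_s)\cdot\nabla U_{t-s}(Z_s)\,dL_s+O(h^2). \label{P3}
\end{equation}
By Lemma \ref{LLN} and (\ref{P2}), $U_s\to f\circ\varphi_s$ uniformly for $s\leq t$ on a neighborhood of $x$ in $D$. The second derivatives are uniformly bounded. Comparing $\partial_i$ with a forward difference quotient of small fixed step, we see that the gradients converge uniformly on a smaller neighborhood.

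Fix a small $\delta>0$, and let $S=\sqrt h\wedge\inf\{s:|Z_s-x|\geq\delta\}$. For small $h$ we have $S\leq\tau$. By Lemma \ref{LLN}, $\PP(S<\sqrt h)\to0$. With (\ref{B3}) and $V\leq Ch$, this gives $\E V(Z_S)=o(h)$. By (\ref{B2}), $\E[L_\tau-L_S]=o(h)$. So we may replace $\tau$ by $S$ in (\ref{P3}), with an error $o(h)$.

It remains to compute $\E L_S$. Put $\theta'=2b_1(x)/a$. Since $0<a\leq\rho_1(x)/\theta=b_1(x)/\theta$, we have $\theta'\geq2\theta$. So the function $F(z)=(h/\theta')e^{-\theta'z_1/h}$ is at most $V$. Before $S$, the coefficient of $ds$ in $dF(Z_s)$ is
\[
e^{-\theta'z_1/h}\sum_k\Big(-v_k^1+\frac{\theta'}2(v_k^1)^2\Big)\mu_k(z),\qquad z=Z_s .
\]
The sum vanishes if $\mu_k(z)$ is replaced by $\lambda_k(x)$, and $\rho_1\geq c$ near $x$. So this coefficient is bounded in absolute value by $C(\delta+h)\rho_1\psi_1$. Before $S$, the process $L$ grows only when $Z^1=0$. It\^o's formula and (\ref{B1}) therefore give
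\[
\E\int_0^S\gamma^1(Z_s)\,dL_s=\frac h{\theta'}e^{-\theta'n}+O(\delta h)+o(h).
\]
On $[0,S]$, the ratio $\gamma\cdot\nabla U_{t-s}/\gamma^1$ at boundary points is uniformly close to $\gamma(x)\cdot\nabla(f\circ\varphi_t)(x)/\gamma^1(x)$ when $\delta$ and $h$ are small. We insert this in (\ref{P3}), divide by $h$, and let $h\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{Long}}\label{ProofLong}

We begin with a tail estimate.

\begin{lemma}\label{Tail}
Assume $H_2$. Let $r\geq r_*$ and $F(x)=((w\cdot x-r)^+)^4$. Let $Y$ be $X$, a CLA, or the solution of the damped equation. Then $Y$ does not explode, and
\[
\E_0F(Y_t)\leq e^{-c_1t}F(Y_0)+Ch^3,\qquad t\geq0.
\]
If $Y_0\in K_r$, or if $Y$ is stationary, then $\PP(Y_t\notin K_{r+1})\leq Ch^3$ for all $t$.
\end{lemma}

\begin{proof}
Put $z=(w\cdot x-r)^+$ and $q=\sum_{\nu_k\neq0}|w\cdot v_k|\mu_k$, with $\lambda_k^h$ in place of $\mu_k$ if $Y=X$. The outflows give $q\geq c_1w\cdot x$. So $q\geq2c_0$ and $w\cdot b\leq0$ where $z>0$. In particular, the reflection term in $dF(Y_t)$ is nonpositive. By It\^o's or Taylor's formula, the drift of $F(Y_t)$ is at most
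\[
4z^3(c_0-q)+Ch(z+h)^2(c_0+q).
\]
If $z\geq C'h$, with $C'$ large, this is at most $-qz^3\leq-c_1F$. If $z<C'h$, then $x\in K_{r+1}$, so $q$ is bounded and the drift is at most $Ch^3$. In both cases it is at most $-c_1F+Ch^3$. Since $F$ has compact sublevel sets, localization gives non-explosion and the moment bound. By Markov's inequality,
\[
\PP(Y_t\notin K_{r+1})\leq\E\big[1\wedge e^{-c_1t}F(Y_0)\big]+Ch^3.
\]
The expectation vanishes if $Y_0\in K_r$. In the stationary case we let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Long}]
Choose $R$ with $K_{r+4}\subset B_R$. Then $K_{r+4}\subset D(R,T)$ for all $T$. Put $\|g\|_*=\osc g+[g]$. There is no explosion, so we may subtract a constant from $g$ and replace $\|g\|_\infty$ by $\osc g$ in (\ref{R0}) and (\ref{W1}). We prove the bounds with $\varepsilon_h$ in place of $h^2$, which covers both choices of rates.

\textbf{Step 1.} (A contracting sequence.) Let $\chi_1:D\to[0,1]$ be smooth, equal to $1$ on $K_{r+2}$ and to $0$ outside $K_{r+3}$. Put $g^\flat=g(0)+\chi_1(g-g(0))$. Every point of $K_{r+4}\cap D_h$ is joined to $0$ by a monotone lattice path in $K_{r+4}$. Together with the Leibniz rule, this gives
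\[
\|g^\flat\|_*\leq C_1\max_{1\leq|\alpha|\leq3}\ \sup_{K_{r+4}\cap D_h}|\Delta^\alpha g| .
\]
Take $T_0$ from Theorem \ref{Reg}B, for the set $K_{r+4}$ and $\eta=1/(2C_1)$. Put $T=T_0+1$, and define
\[
g_0=f|_{D_h},\qquad g_{j+1}=(\bP_{T_0}g_j)^\flat .
\]
Then $\|g_j\|_*\leq2^{1-j}\|f\|_{3,\infty}$, and $\inf g_j\leq g_{j+1}\leq\sup g_j$. Since $\cI$ is local, $\cI g_{j+1}=\cI\bP_{T_0}g_j$ on $K_{r+1}$.

\textbf{Step 2.} (One period.) Suppose that the processes start in $K_r$, or are stationary. Let $s\geq1$. Apply (\ref{B3}) and Lemma \ref{LLN} to $Z_{s-1+\cdot}$ on $\{Z_{s-1}\in K_{r+1}\}$, and Lemma \ref{Tail} to the complement. This gives $\E V(Z_s)\leq Ch^3$.

Next, apply (\ref{W1}), (\ref{W2}) and (\ref{B2}) to $Z_{s+\cdot}$ on $\{Z_s\in K_{r+1}\}$. On the complement, use Lemma \ref{Tail} and the bound $|\cI g_j(z)-\cI g_{j+1}(z')|\leq C\osc g_j$, valid for all $z,z'$. We obtain
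\[
|\E\cI g_j(Z_{s+T_0})-\E\cI g_{j+1}(Z_s)|\leq C\varepsilon_h\|g_j\|_* .
\]
In the same way, (\ref{R0}) and Lemma \ref{Tail} give
\[
|\E g_j(X_{s+T_0})-\E g_{j+1}(X_s)|\leq Ch^3\|g_j\|_* .
\]

\textbf{Step 3.} (Summation.) Times $t<1$ are covered by Theorem \ref{Weak}B. For $t\geq1$, write $t=nT_0+t'$ with $1\leq t'<T$. Summing the bounds of Step 2 over $j<n$, and using Lemma \ref{Interp}, we get
\[
|\E f(Z_t)-\E f(X_t)|\leq C\varepsilon_h\|f\|_{3,\infty}+|\E\cI g_n(Z_{t'})-\E g_n(X_{t'})| .
\]
If both processes start from $x$, then (\ref{W1}), (\ref{B2}) and (\ref{R0}) bound the last term by $C2^{-n}\|f\|_{3,\infty}(\varepsilon_h+V(x))$. Since $2^{-n}\leq Ce^{-ct}$, the first assertion follows. In the stationary case, the last term is at most $C\osc g_n$, and we let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{Strong}}\label{ProofStrong}

\begin{proof}[Proof of part A]
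Apply Knight's theorem to $h^{-1/2}\int_0^{t\wedge\tau}\sigma_k(Z_s)\,dW_s^k$. There are independent Brownian motions $\beta_k$ such that, for $t\leq\tau$,
\[
Z_t=x+\sum_kv_k\Big(\int_0^t\mu_k(Z_s)\,ds+h\beta_k(A_k'(t))\Big)+\int_0^t\gamma_s\,dL_s,
\]
where $A_k'(t)=h^{-1}\int_0^t\sigma_k^2(Z_s)\,ds$. Using additional independent randomness, sample $\Pi_k$ from its conditional law given $\beta_k$ in the Koml\'os--Major--Tusn\'ady coupling. The $\Pi_k$ are then independent unit Poisson processes. Define $X$ by (\ref{I1}), and put $A_k(t)=h^{-1}\int_0^t\lambda_k^h(X_s)\,ds$.

Let $\eta=\log N+y$. Outside an event of probability at most $Ce^{-cy}$, the following four statements hold.
\begin{itemize}
\item We have $\tau=T$, and $X$ stays in $B_{R+1}$ up to $T$ (Lemma \ref{LLN} and $y\leq N$). So $A_k(T),A_k'(T)\leq C_2N$.
\item We have $\Lambda_T\leq h\eta$, by (\ref{B1}).
\item We have $|\Pi_k(s)-s-\beta_k(s)|\leq C\eta$ for all $k$ and $s\leq C_2N$.
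\item We have $|\beta_k(s)-\beta_k(s')|\leq C\sqrt{\eta(1+|s-s'|)}$ for all $k$ and $s,s'\leq C_2N$. This follows from the Gaussian tail, with a union bound over pairs of integers and over unit intervals.
\end{itemize}
Assume all four, and let $\delta=\sup_{t\leq T}|X_t-Z_t|$. By $H_0$, (\ref{L1}) and (\ref{N2}), $|A_k-A_k'|\leq C(\delta/h+\eta)$ on $[0,T]$. Subtracting the equations for $X$ and $Z$, we get
\[
|X_t-Z_t|\leq C\int_0^t|X_s-Z_s|\,ds+Ch\eta+Ch\sqrt{\eta(\delta/h+\eta)} .
\]
Gronwall's lemma gives $\delta\leq Ch\eta+C\sqrt{h\eta\delta}$, and hence $\delta\leq Ch\eta$.
\end{proof}

\begin{proof}[Proof of part B]
Fix $k$ with $\lambda_k(x)>0$. Choose $0<t_1<t_2\leq T$, $\delta\in(0,1/2)$ and $c_2>0$ such that, for small $h$, we have $\lambda_k^h\geq c_2$ within distance $2\delta$ of the curve $\{\varphi_t(x):t\leq t_2\}$. For a small $a>0$, put
\[
u=a^3h\log N,\qquad n=\lceil a\log N\rceil .
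\]
Consider $\lfloor(t_2-t_1)/u\rfloor$ consecutive windows of length $u$ in $[t_1,t_2]$. For large $N$, their number lies between $cN/\log N$ and $N$.

By (\ref{B2}), (\ref{B3}) and Lemma \ref{LLN}, the probability that $\tau=T$ and $L_T-L_{t_1}\leq h$ tends to one. On this event, the drift and the reflection move $Z$ by at most $Cu+h\leq nh/4$ over each window, if $a$ is small and $N$ is large. By Bernstein's inequality, the martingale part stopped at $\tau$ moves by more than $nh/4$ over a given window with probability at most $C\exp(-cn^2h/u)\leq CN^{-c/a}$. Take $a$ so small that $c/a\geq2$. Then, with probability tending to one, the increment of $Z$ over every window has norm at most $nh/2$.

Suppose that $X$ is within $\delta$ of the curve at the beginning of a window. The conditional probability that it makes exactly $n$ jumps in the window, all of type $k$, is at least
\[
e^{-Cu/h}\frac{(c_2u/h)^n}{n!}\geq N^{-Ca^3}\Big(\frac{c_2a^2}2\Big)^n\geq N^{-1/2},
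\]
again for small $a$ and large $N$. By the Markov property and Lemma \ref{LLN}, the probability that this happens in no window is at most
\[
(1-N^{-1/2})^{cN/\log N}+Ce^{-cN},
\]
which tends to zero. Over a window where it happens, the increment of $X$ has norm at least $nh$.

Each of the two events depends on only one of the processes. So their intersection has probability tending to one under any coupling. On this intersection, $\sup_{t\leq T}|X_t-Z_t|\geq nh/4$.
\end{proof}

\end{document}
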